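# Subgroup and Coset Intersection in metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three problems about finitely generated subgroups $H,K$ of a finitely generated metabelian group: whether $H$ meets a given coset $gK$, whether $H\cap K$ is trivial, and whether $H\cap K$ is finitely generated. Dong proved the first two decidable in abelian-by-cyclic groups. We prove all three decidable whenever the images of $H$ and $K$ in the abelian quotient are nested up to finite index, and we show that no weaker condition on these images suffices. In particular, all three are undecidable in an explicit abelian-by-$\mathbb Z^2$ group. This answers negatively the questions left open by Baumslag, Miller and Ostheimer. We also decide the three problems, with no condition on the images, in metabelian groups of finite rank and in wreath products of abelian groups.

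## 1 Introduction

**Algorithmic problems in groups.** Let $H$ and $K$ be subgroups of a group $G$, each given by finitely many generators. We consider the following *intersection problems*.

1. *(Coset Intersection)* Given $g\in G$, decide whether $H\cap gK$ is empty. Equivalently, decide whether $g\in HK$.
2. *(Subgroup Intersection)* Decide whether $H\cap K$ is trivial.
3. *(Finite Generation)* Decide whether $H\cap K$ is finitely generated.

The first problem contains Subgroup Membership, so it is undecidable in a product of two non-abelian free groups by Mikhailova's theorem [Mi66]. That source of undecidability is absent from finitely generated metabelian groups, where Romanovskii [Ro74] solved Subgroup Membership.

**Metabelian and abelian-by-cyclic groups.** A group $G$ is *metabelian* if it has an abelian normal subgroup $A$ with abelian quotient $Q=G/A$. It is *abelian-by-cyclic* if one can take $Q=\mathbb Z$.

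Baumslag, Cannonito and Robinson [BCR94] developed the algorithmic theory of metabelian groups, and treated intersections under an additional normality assumption. Baumslag, Miller and Ostheimer [BMO10] solved Subgroup Intersection and Finite Generation in $\mathbb Z^m\wr\mathbb Z^n$ and in free metabelian groups. They left both problems open for metabelian groups in general.

Coset Intersection in $(\mathbb Z/p)\wr\mathbb Z$ and in $\mathsf{BS}(1,p)$ follows from work on rational subsets [LSZ15, CCZ20]. Dong [Do23, Do24] decided Coset Intersection and Subgroup Intersection in all finitely generated abelian-by-cyclic groups, and proposed the general metabelian case as the next step. The obstacle identified in [Do23] is that $H\cap A$ and $K\cap A$ are modules over different rings, so their sum need not be finitely generated over a common one.

We show that this obstacle can be overcome in several large classes of instances, and that it cannot be overcome in general.

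| Class | Earlier results | This paper |
|---|---|---|
| abelian-by-cyclic | problems 1, 2 [Do23] | 1–3 decidable, for any number of subgroups |
| metabelian, nested images | the case $Q=\mathbb Z$ above | 1–3 decidable |
| abelian $\wr$ abelian, free metabelian | problems 2, 3, torsion-free case [BMO10] | 1–3 decidable |
| metabelian of finite rank | polycyclic [BCRS91] and abelian-by-cyclic cases | 1–3 decidable |
| abelian-by-$\mathbb Z^2$ | open | 1–3 undecidable |

Our reduction to modules uses derivations and Noskov's lemma, which are classical tools here [No82, BCR94]. It follows the outline of [Do23].

Our undecidability proof uses Conway's idea [Co72] of simulating machines by maps between arithmetic progressions. Berg and Meinardus [BM94] translated the Collatz map into linear functional equations, which is related in spirit. The closest earlier result is due to Kazachkov [Ka26], who used the same encoding of counter machines to obtain an undecidable double coset in the right-angled Artin group of a four-vertex path. That group contains non-abelian free subgroups. Our contribution on this side is to realize the encoding in a metabelian group, and to detect cycles as well as connectivity.

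## 2 Preliminaries

**Finite presentation of modules.** Rings are commutative. Rings and modules that occur as input are given by finite presentations. Finitely generated rings are Noetherian, a fact we use without comment.

**Lemma 1** (see [BCM81, Section 2]). *Let $\mathcal A$ be a finitely presented module over a finitely presented ring $R$. Let $R''\subseteq R'\subseteq R$ be subrings given by finitely many generators.*

1. *Given $a_1,\dots,a_n\in\mathcal A$, one can compute generators of $\{f\in (R')^n:\sum f_ia_i=0\}$. Hence one can compute a presentation and the annihilator of $\sum R'a_i$, and decide membership in it.*
2. *Given a finitely generated $R''$-submodule $W$ and a finitely generated $R'$-submodule $M$ of $\mathcal A$, one can compute generators of the $R''$-module $W\cap M$.*

Part 1 is a syzygy computation followed by elimination of variables over $\mathbb Z$. For part 2, compute an $R'$-presentation of $(R'W+M)/M$, and then the $R''$-relations among the images of the generators of $W$.

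**Lemma 2** (Noskov's lemma [No82]; see also [BCR94]). *Given a finitely presented ring and units $u_1,\dots,u_n$ in it, one can compute generators of the lattice $\{z\in\mathbb Z^n:u_1^{z_1}\cdots u_n^{z_n}=1\}$.*

**Lemma 3** (Ax–Kochen [AK65], Ershov [Er65]). *The first-order theory of the field $\mathbb Q_p$, with a predicate for $\mathbb Z_p$, is decidable uniformly in $p$.*

**Metabelian groups.** Let $Q$ be a finitely generated abelian group, written multiplicatively, and let $\mathcal A$ be a finitely presented $\mathbb ZQ$-module. The group $\mathcal A\rtimes Q$ has the law $(a,q)(a',q')=(a+qa',qq')$. We write $\pi$ for its projection to $Q$ and identify $\mathcal A$ with $\ker\pi$.

A metabelian group is given to us as a finitely generated subgroup $G\le\mathcal A\rtimes Q$ with $\pi(G)=Q$. We put $A=G\cap\mathcal A$.

Every finitely generated extension $G$ of an abelian group $A$ by $Q$ has this form. Indeed, the Kaloujnine–Krasner theorem embeds $G$ in $A^Q\rtimes Q$, and we may take for $\mathcal A$ the submodule generated by the first coordinates of the generators of $G$.

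**Lemma 4** ([Ro74]). *Given generators $h_1,\dots,h_m$ of $H\le\mathcal A\rtimes Q$, one can compute finitely many generators of $H\cap\mathcal A$ as a $\mathbb Z\pi(H)$-module.*

*Proof.* Compute a finite presentation of the abelian group $\pi(H)$ on the generators $\pi(h_i)$. Its relators, evaluated at the $h_i$, generate $H\cap\mathcal A$ as a normal subgroup of $H$. Conjugation by $H$ acts on $\mathcal A$ through $\pi(H)$. ∎

A group has *finite rank* if, for some $r$, each of its finitely generated subgroups is generated by $r$ elements.

**Counter machines.** A counter machine has finitely many states and counters with values in $\mathbb N$. Each state carries one of three instructions:

- *increment* a counter and go to a state $s'$;
- *test* a counter: if it is positive, decrement it and go to $s'$, and otherwise go to $s''$;
- *stop*.

**Lemma 5** (Minsky [Min67]). *It is undecidable whether a given two-counter machine stops when started in its initial state $s_0$ with empty counters. Moreover, there is a fixed two-counter machine with a stop state $s_f$ for which it is undecidable, given $k$, whether the run from $(s_0,k,0)$ reaches $(s_f,0,0)$.*

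## 3 Main results and overview

Call two subgroups $Q_1,Q_2\le Q$ *nested* if $Q_1\cap Q_2$ has finite index in at least one of them.

**Theorem 6.** *In each of the following cases there is an algorithm which, given $G$, $H$, $K$ and $g$, decides the three intersection problems. It also computes generators of $H\cap K$ when this group is finitely generated.*

- *(a) $\pi(H)$ and $\pi(K)$ are nested.*
- *(b) $G=B\wr Q$, where $B$ is a finitely generated abelian group.*
- *(c) $G$ has finite rank.*

Any two subgroups of $\mathbb Z$ are nested, so case (a) contains the main theorem of [Do23]. Case (b) covers free metabelian groups through the Magnus embedding. Allowing arbitrary $Q$ also gives new information about abelian-by-cyclic groups.

**Corollary 7.** *Let $G$ be finitely generated, and either abelian-by-cyclic or metabelian of finite rank. Given finitely generated subgroups $H_1,\dots,H_k$ and elements $g_1,\dots,g_k$, one can decide whether $\bigcap g_iH_i$ is empty, whether $\bigcap H_i$ is trivial, and whether $\bigcap H_i$ is finitely generated.*

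*Proof.* In the abelian-by-cyclic case, reorder the subgroups so that $\pi(H_1)$ is trivial if some $\pi(H_i)$ is. Translate so that $g_1=1$. In $G^{k-1}$, let $H$ be the diagonal copy of $H_1$, let $K=H_2\times\dots\times H_k$, and let $g=(g_2,\dots,g_k)$. Then $H\cap K$ and $H\cap gK$ are the diagonal copies of the two intersections in question. Either a finite index subgroup of $\pi(H)$ lies in $\pi(K)$, or $G^{k-1}$ has finite rank. Theorem 6 applies. ∎

For the negative results, let $\Lambda$ be $\mathbb Z$ or $\mathbb Z/m$ with $m\ge2$. Let $\mathcal A_\Lambda=\Lambda[t^{\pm}]^3$, with standard basis $e_1,e_2,e_3$. Define
$$G_\Lambda=\mathcal A_\Lambda\rtimes\langle X,Y\rangle,\qquad X=\operatorname{diag}(t,t,t),\qquad Y=\operatorname{diag}(t,t^2,t^3).$$
Here $\langle X,Y\rangle\cong\mathbb Z^2$.

**Theorem 8.** *Let $H=\langle X,\ e_1-e_2,\ e_1-e_3\rangle\le G_\Lambda$.*

1. *There is a finitely generated $K\le G_\Lambda$ such that membership in $HK$ is undecidable.*
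2. *No algorithm, given generators of a subgroup $K\le G_\Lambda$, distinguishes the case where $H\cap K$ is trivial from the case where it is not finitely generated.*

Thus all three problems are undecidable in every group containing $G_\Lambda$. Examples are the direct cube $(\Lambda\wr\mathbb Z)^3$ and, by the Baumslag–Remeslennikov embedding theorem [Ba73], some finitely presented metabelian group. Together, the two directions give exact criteria.

**Theorem 9.** *The following statements hold for each of the three intersection problems.*

1. *Fix a finitely generated abelian group $Q$ and subgroups $Q_1,Q_2$. The problem, restricted to inputs $(G,H,K,g)$ with $\pi(H)=Q_1$ and $\pi(K)=Q_2$, is decidable if and only if $Q_1$ and $Q_2$ are nested. In particular, it is decidable for the class of finitely generated abelian-by-$Q$ groups if and only if $Q$ has torsion-free rank at most one.*
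2. *Fix a field $F$. The problem is decidable in every finitely generated metabelian linear group over $F$ if and only if $F$ is algebraic over its prime field.*

Section 4 reduces Theorem 6 to two problems about modules, and Section 5 solves them in the three cases. Section 6 proves Theorems 8 and 9. Two auxiliary lemmas are proved in Appendix A, and Appendix B summarizes the algorithm.

## 4 Reduction to module problems

Put
$$Q_H=\pi(H),\qquad Q_K=\pi(K),\qquad P=Q_H\cap Q_K,\qquad M_H=H\cap A,\qquad M_K=K\cap A.$$
By Lemma 4 we have generators of $M_H$ over $\mathbb ZQ_H$ and of $M_K$ over $\mathbb ZQ_K$. Both $M_H+M_K$ and $M_H\cap M_K$ are $\mathbb ZP$-modules, but they need not be finitely generated. We isolate what must be known about them.

- **(M1)** Given a finitely generated $\mathbb ZP$-submodule $W\subseteq A$, compute generators of $W\cap(M_H+M_K)$.
- **(M2)** Given $S\le P$, decide whether $M_H\cap M_K$ is zero and whether it is finitely generated over $\mathbb ZS$. If it is finitely generated, compute generators.

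**Proposition 10.** *The three intersection problems, and the computation of generators of $H\cap K$, reduce to (M1) and (M2).*

*Proof.* If $\pi(g)\notin Q_HQ_K$, then $g\notin HK$. Otherwise find $h_0\in H$ and $k_0\in K$ with $\pi(g)=\pi(h_0k_0)$. Then $a=h_0^{-1}gk_0^{-1}$ lies in $A$, and $g\in HK$ if and only if $a\in HK$. When no $g$ is given, or the coset question is already answered, take $a=0$.

Write $M=M_H+M_K$. For $q\in P$, the set
$$\delta(q)=\{hk^{-1}: h\in H,\ k\in K,\ \pi(h)=\pi(k)=q\}\subseteq A$$
is a coset of $M$, because $h$ and $k$ are unique up to left multiplication by $M_H$ and $M_K$. The identity $hh'(kk')^{-1}=h(h'k'^{-1})h^{-1}\cdot hk^{-1}$ gives
$$\delta(qq')=\delta(q)+q\,\delta(q')\quad\text{in }A/M.$$
By the definition of $\delta$,
$$a\in HK\iff a+M\in\delta(P),\qquad\quad S:=\pi(H\cap K)=\{q\in P:\delta(q)=0\}.\tag{1}$$

Choose generators $q_1,\dots,q_r$ of $P$ and elements $d_j\in\delta(q_j)$. Let $W$ be the $\mathbb ZP$-module generated by $a,d_1,\dots,d_r$. Using (M1) and Lemma 1, compute a presentation of $\overline W=W/(W\cap M)$. This submodule of $A/M$ contains $\delta(P)$. Hence
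$$q\cdot(w,n)=(qw+n\delta(q),\,n)$$
makes $E=\overline W\oplus\mathbb Z$ a $\mathbb ZP$-module.

We obtain a presentation of $E$ from that of $\overline W$ by adding a generator $u=(0,1)$ and the relations $(q_j-1)u=d_j$. Indeed, the module so presented maps to $E$, and the map is bijective on the image of $\overline W$ and on the quotient by this image, which is $\mathbb Z$.

Put $v=(a+M,1)$. By (1), $S$ is the stabilizer of $u$, and $a\in HK$ if and only if $v\in Pu$.

Compute $R=\mathbb ZP/\operatorname{Ann}(u)$. Then $S$ is the kernel of $P\to R^\times$, which Lemma 2 computes. Next test whether $v\in Ru$. If so, find the unique $f\in R$ with $v=fu$, and test whether $f$ is a unit. If either test fails, then $v\notin Pu$. Otherwise, $v\in Pu$ exactly when the relation lattice of $(q_1,\dots,q_r,f)$ contains a vector with last entry $1$. This decides Coset Intersection.

Finally, there is an exact sequence
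$$1\to M_H\cap M_K\to H\cap K\to S\to1.$$
So $H\cap K$ is trivial if and only if both ends are trivial. It is finitely generated if and only if $M_H\cap M_K$ is a finitely generated $\mathbb ZS$-module; the forward implication is Lemma 4. Both questions are answered by (M2). In the finitely generated case, $H\cap K$ is generated by the module generators together with lifts of generators of $S$. Such lifts are found by enumerating $H$ and $K$. ∎

## 5 Deciding the module problems

In cases (a) and (b) we confine the relevant parts of $M_H$ and $M_K$ to one finitely generated $\mathbb ZP$-module.

**Lemma 11.** *Suppose that, for each $W$ as in (M1), one can compute a finitely generated $\mathbb ZP$-submodule $C\subseteq A$ such that*
$$m\in M_H,\quad m'\in M_K,\quad m+m'\in W\quad\Longrightarrow\quad m,m'\in C.\tag{2}$$
*Then (M1) and (M2) are effectively solvable.*

*Proof.* Lemma 1(2) gives generators of the $\mathbb ZP$-modules $C\cap M_H$ and $C\cap M_K$. By (2),
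$$W\cap(M_H+M_K)=W\cap\big((C\cap M_H)+(C\cap M_K)\big),$$
which Lemma 1 computes. This solves (M1).

Taking $m'=-m$ in (2) shows that $J=M_H\cap M_K$ lies in $C$. Thus $J=(C\cap M_H)\cap(C\cap M_K)$ is a finitely generated $\mathbb ZP$-module with computable generators, and we can test whether it is zero.

Suppose $J\neq0$. Let $R=\mathbb ZP/\operatorname{Ann}(J)$, and let $R_0$ be the image of $\mathbb ZS$ in $R$. The module $J$ is finitely generated over $R$, and $R$ embeds in a finite power of $J$. Hence $J$ is finitely generated over $R_0$ if and only if $R$ is. This holds exactly when every $q_j^{\pm1}$ is integral over $R_0$. A unit $x$ is integral over $R_0$ if and only if $x\in R_0[x^{-1}]$, which Lemma 1(1) decides.

If the answer is positive, enumerate finite subsets of $J$. Stop at one whose $\mathbb ZS$-span contains the $\mathbb ZP$-generators of $J$ and is stable under all $q_j^{\pm1}$. ∎

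### 5.1 Case (a): nested images

Problems (M1) and (M2) are symmetric in $H$ and $K$, so assume that $P$ has finite index in $Q_H$. Multiplying the generators of $M_H$ by a transversal of $P$ in $Q_H$ gives generators of $M_H$ over $\mathbb ZP$. The module $C=M_H+W$ satisfies (2), and Lemma 11 applies.

### 5.2 Case (b): wreath products

Here $A$ consists of the finitely supported functions $Q\to B$. Let $\Sigma\subseteq Q$ be a finite set containing the supports of the generators of $M_H$, $M_K$ and $W$. These three modules are supported in $\Sigma Q_H$, $\Sigma Q_K$ and $\Sigma P$, respectively.

The set $\Sigma Q_H\cap\Sigma Q_K$ is a computable finite union of cosets of $P$. The functions supported in it therefore form a finitely generated $\mathbb ZP$-module $C$. If $m+m'=w$ as in (2), then $m=w-m'$ is supported both in $\Sigma Q_H$ and in $\Sigma Q_K$. The same holds for $m'$, so Lemma 11 applies.

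### 5.3 Case (c): finite rank

A module $C$ as above need not exist in this case. For example, in $\mathbb Z[1/6]\rtimes\langle2,3\rangle$ one can have $M_H=M_K=\mathbb Z[1/6]$ with $Q_H=\langle6\rangle$ and $Q_K=\langle 2/3\rangle$, so that $P$ is trivial. Instead, we represent subgroups by first-order formulas over $p$-adic fields.

Fix integers $N,d\geq 1$. A *description* of an additive subgroup $M\le\mathbb Z[1/N]^d$ consists of:

- a finite generating set of the $\mathbb Z[1/N]$-module $\mathbb Z[1/N]M$;
- for each prime $p\mid N$, a first-order formula defining $\mathbb Z_pM\subseteq\mathbb Q_p^d$.

The next standard fact lets us quantify over submodules in first-order logic. A proof is in Appendix A.

**Lemma 12.** *Every $\mathbb Z_p$-submodule of $\mathbb Q_p^d$ has the form $\sum_{i=1}^d\mathbb Q_pu_i+\sum_{i=1}^d\mathbb Z_pv_i$ with $u_i,v_i\in\mathbb Q_p^d$.*

**Lemma 13.** *The following can be done effectively.*

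1. *Given commuting $y_1,\dots,y_r\in\mathrm{GL}_d(\mathbb Z[1/N])$ and finitely many vectors in $\mathbb Z[1/N]^d$, describe the $\mathbb Z[y_1^\pm,\dots,y_r^\pm]$-module that the vectors generate.*
2. *Given descriptions of $M$ and $M'$, describe $M+M'$ and $M\cap M'$, and decide whether $M\subseteq M'$. In particular, membership in $M'$ is decidable.*
3. *If moreover $M'\subseteq M$ and $\mathbb Z[1/N]M'=\mathbb Z[1/N]M$, decide whether $M/M'$ is finite.*

*Proof.* (1) Call the module $M$. By Cayley–Hamilton, $\mathbb Z[1/N]M$ is generated by the images of the given vectors under the monomials $y_1^{i_1}\cdots y_r^{i_r}$ with $0\le i_j<d$. The module $\mathbb Z_pM$ is the smallest $\mathbb Z_p$-submodule that contains the given vectors and is stable under all $y_j^{\pm1}$. By Lemma 12, this is a first-order definition.

(2) The rings $\mathbb Z[1/N]$ and $\mathbb Z_p$ are flat over $\mathbb Z$. Thus $\mathbb Z_pM=\mathbb Z_p\otimes M$, and both extensions of scalars commute with sums and intersections. Over the principal ideal domain $\mathbb Z[1/N]$ these operations are linear algebra, and over $\mathbb Z_p$ they are first-order.

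Put $T=(M+M')/M'$. We have $\mathbb Z[1/N]\otimes T=0$ exactly when $T$ is the sum of its $p$-primary components for $p\mid N$. These components are then the groups $\mathbb Z_p\otimes T$. Hence $M\subseteq M'$ if and only if $\mathbb Z[1/N]M\subseteq\mathbb Z[1/N]M'$ and $\mathbb Z_pM\subseteq\mathbb Z_pM'$ for all $p\mid N$. The last conditions are decidable by Lemma 3.

(3) The group $M/M'$ is the direct sum of the groups $\mathbb Z_pM/\mathbb Z_pM'$ for $p\mid N$. It has finite rank, so it is finite if and only if it has finite exponent. This means that for each $p\mid N$ there is $\lambda\in\mathbb Q_p^\times$ with $\lambda\mathbb Z_pM\subseteq\mathbb Z_pM'$. Apply Lemma 3. ∎

To use Lemma 13 we must remove the torsion of $A$. Problems (M1) and (M2) depend only on how the groups act on $A$. We may therefore replace $Q$ by a free abelian group $\langle x_1,\dots,x_s\rangle$ mapping onto it, and replace $Q_H,Q_K,P,S$ by their preimages. Put $R=\mathbb Z[x_1^\pm,\dots,x_s^\pm]$.

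**Lemma 14.** *If $A$ has finite rank, one can compute $N$, $d$, an action of the $x_j$ by commuting matrices in $\mathrm{GL}_d(\mathbb Z[1/N])$, a finitely generated $R$-submodule $\widetilde A\subseteq\mathbb Z[1/N]^d$, a surjection of $R$-modules $\varphi:\widetilde A\to A$, and generators of $U=\ker\varphi$.*

*Proof.* Let $r$ bound the rank of $A$, and let $a\in A$. The map $\mathbb Z^{r+1}\to A$ sending $(c_i)$ to $\sum_{i=0}^r c_ix_j^ia$ has an $r$-generated image. By the Smith normal form, its kernel contains a vector with coprime entries. So a primitive polynomial in $x_j$ annihilates $a$.

Multiplying these polynomials over the module generators of $A$ gives, by Gauss's lemma, a primitive polynomial $f_j(x_j)$ that annihilates $A$. We find one by enumeration. We may assume that it has positive degree and non-zero constant term.

The ring
$$\widetilde R=R/(f_1,\dots,f_s)=\bigotimes_j\mathbb Z[x_j^\pm]/(f_j)$$
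is torsion-free, since each factor is torsion-free by Gauss's lemma. Let $N$ be the absolute value of the product of the leading and constant coefficients of all the $f_j$. Then $\widetilde R[1/N]$ is free over $\mathbb Z[1/N]$, with a finite basis of monomials on which the $x_j$ act by explicit invertible matrices.

If $A$ has $k$ module generators, take $\widetilde A=\widetilde R^k$ with the natural map to $A$. The defining relations of $A$ generate its kernel. ∎

**Proposition 15.** *If $A$ has finite rank, then (M1) and (M2) are effectively solvable.*

*Proof.* The preimage $\widetilde M_H=\varphi^{-1}(M_H)$ is the sum of $U$ and the $\mathbb ZQ_H$-span of lifts of the generators of $M_H$. Lemma 13 gives it a description. The same holds for $\widetilde M_K=\varphi^{-1}(M_K)$.

For (M1), let $\widetilde W$ be the $\mathbb ZP$-span of lifts of the generators of $W$. Compute a description of
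$$V=\widetilde W\cap(\widetilde M_H+\widetilde M_K).$$
As a submodule of $\widetilde W$, it is finitely generated over $\mathbb ZP$. Enumerate finite subsets of $\widetilde W$ until one generates $V$; Lemma 13 decides this for each subset. Since $\widetilde M_H+\widetilde M_K$ contains $U$, we have $\varphi(V)=W\cap(M_H+M_K)$.

For (M2), describe $\widetilde J=\widetilde M_H\cap\widetilde M_K=\varphi^{-1}(M_H\cap M_K)$. Then $M_H\cap M_K=0$ if and only if $\widetilde J\subseteq U$.

Multiply the generators of $\mathbb Z[1/N]\widetilde J$ by powers of $N$ until they lie in $\widetilde J$. Let $J'$ be the sum of $U$ and their $\mathbb ZS$-span. Since $J'/U$ is finitely generated over $\mathbb ZS$, the module $\widetilde J/U$ is finitely generated over $\mathbb ZS$ if and only if $\widetilde J/J'$ is.

Now $\widetilde J/J'$ is a torsion group of finite rank. If it is a finitely generated module, then it has finite exponent and is finite. The converse is clear. Lemma 13(3) therefore decides the question. In the positive case, we find generators by enumerating finite subsets of $\widetilde J$ and testing equality with Lemma 13(2). ∎

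Together with Proposition 10, this completes the proof of Theorem 6.

## 6 Undecidability in abelian-by-$\mathbb Z^2$ groups

Let $H$ be as in Theorem 8, and define
$$\rho:\mathcal A_\Lambda\to\Lambda[t^\pm],\qquad\rho(f_1,f_2,f_3)=f_1+f_2+f_3.$$
Then $H\cap\mathcal A_\Lambda=\ker\rho$. Suppose $\pi(K)\le\langle Y\rangle$, and put $M_K=K\cap\mathcal A_\Lambda$. Since $\pi(H)\cap\pi(K)$ is trivial, for $a\in\mathcal A_\Lambda$ we have
$$H\cap K=M_K\cap\ker\rho,\qquad\quad a\in HK\iff\rho(a)\in\rho(M_K).\tag{3}$$

We regard the monomials $t^w$, $w\in\mathbb Z$, as the vertices of a graph. We will choose $K$ so that $\rho(M_K)$ is spanned by the boundaries of its edges.

**Example 16.** Take $K=\langle Y,\ e_2-e_1,\ t^2e_3-te_2\rangle$. Then $\rho(M_K)$ is spanned by the elements $t^{2n}-t^n$ and $t^{3n+2}-t^{2n+1}$ for $n\in\mathbb Z$. The Collatz conjecture is therefore equivalent to the statement that $(t^n-t)e_1\in HK$ for all $n\ge1$.

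### 6.1 From machines to subgroups

Consider a machine with states $0,\dots,\sigma-1$ and two counters $u,v$. Associate the prime $2$ with $u$ and the prime $3$ with $v$. Write $[s,n]=\sigma n+s$.

We define a directed graph $\Gamma$ on $\mathbb Z$, and a vector $b(\varepsilon)\in\mathcal A_\Lambda$ for each edge $\varepsilon$. In the table, $s$ is a state, $c\in\{2,3\}$ is the prime of the counter it acts on, and the parameter $n$ ranges over $\mathbb Z\setminus5\mathbb Z$.

| Instruction at $s$ | Edge $\varepsilon$ | $b(\varepsilon)$ |
|---|---|---|
| increment | $[s,n]\to[s',cn]$ | $t^{[s',cn]}e_c-t^{[s,n]}e_1$ |
| test, positive branch | $[s,cn]\to[s',n]$ | $t^{[s',n]}e_1-t^{[s,cn]}e_c$ |
| test, zero branch (for $c\nmid n$) | $[s,n]\to[s'',n]$ | $t^{[s'',n]}e_1-t^{[s,n]}e_1$ |

For each integer $m$ coprime to $30$, the vertices $[s,2^i3^jm]$ span a copy of the graph of configurations $(s,i,j)$ of the machine. The graph $\Gamma$ is the disjoint union of these copies and of isolated vertices. In particular, every vertex has at most one outgoing edge.

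Let $K$ be generated by $Y^{30\sigma}$ and the finitely many vectors $b(\varepsilon)$ with parameter $0<n<30$.

**Lemma 17.**

1. *$M_K$ is the $\Lambda$-span of all the vectors $b(\varepsilon)$.*
2. *If a vertex $w'$ has no outgoing edge, then $(t^w-t^{w'})e_1\in HK$ if and only if the directed path from $w$ reaches $w'$.*
3. *If the machine has no periodic configuration, then $H\cap K$ is trivial.*
4. *If some periodic orbit contains an increment of $v$ immediately followed by a test of $u$, then $H\cap K$ is not finitely generated.*

*Proof.* (1) For $c\in\{1,2,3\}$, the element $Y^{30\sigma}$ multiplies the $c$-th coordinate by $t^{30\sigma c}$. In each row of the table it therefore sends the vector with parameter $n$ to the vector with parameter $n+30$. The conditions $5\nmid n$ and $c\nmid n$ are invariant under this shift. The claim follows, since $\Lambda$ is generated additively by $1$.

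(2) For an edge $\varepsilon$ from $x$ to $y$ we have $\rho(b(\varepsilon))=t^y-t^x$. If $w$ and $w'$ lie in the same connected component, a signed sum along a path gives $t^w-t^{w'}\in\rho(M_K)$. If they do not, then summing coefficients over the component of $w$ gives a linear form that vanishes on $\rho(M_K)$ and equals $1$ on $t^w-t^{w'}$.

Since out-degrees are at most one and $w'$ has out-degree zero, one end of an edge reaches $w'$ if and only if the other does. So the component of $w'$ consists of the vertices that reach it. Now apply (3).

(3) In an undirected cycle of length $\ell$, the $\ell$ edges have distinct tails, so the cycle is directed. This includes loops and pairs of parallel edges. By hypothesis there is no directed cycle, so $\Gamma$ is a forest.

The elements $\rho(b(\varepsilon))$ are then linearly independent over $\Lambda$: a non-trivial relation would be supported on a finite forest, and could not vanish at a leaf. Hence $\rho$ is injective on $M_K$, and $H\cap K$ is trivial by (3).

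(4) For each $m$ coprime to $30$, the orbit gives a simple directed cycle in the $m$-th copy. Let $z_m$ be the sum of the vectors $b(\varepsilon)$ along this cycle. Then $\rho(z_m)=0$, so $z_m\in H\cap K$.

Let $w_m$ be the vertex between the increment of $v$ and the test of $u$. The incoming edge contributes $t^{w_m}e_3$ to $z_m$. The outgoing edge has no $e_3$-component, and no other edge of the cycle touches $w_m$. So $t^{w_m}e_3$ has coefficient $1$ in $z_m$.

The vertices $w_m$ are distinct, whereas a finitely generated subgroup of $\mathcal A_\Lambda$ involves only finitely many monomials. Thus $H\cap K$ is not finitely generated. ∎

### 6.2 Proof of Theorem 8

For part 1, use the fixed machine of Lemma 5. By Lemma 17(2), the element
$$\big(t^{[s_0,2^k]}-t^{[s_f,1]}\big)e_1$$
lies in $HK$ if and only if the run from $(s_0,k,0)$ reaches $(s_f,0,0)$. This is undecidable.

For part 2 we must control all configurations, including those that are not reachable from the initial one. Blondel, Cassaigne and Nichitiu [BCN02] proved that the existence of a periodic configuration of a counter machine is undecidable. We need the following form of their result, which we prove in Appendix A.

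**Lemma 18.** *From a two-counter machine $\mathcal M$ one can compute a two-counter machine $\mathcal M'$ with the following properties. If $\mathcal M$ does not stop from $(s_0,0,0)$, then $\mathcal M'$ has no periodic configuration. If it does stop, then $\mathcal M'$ has a periodic orbit containing an increment of $v$ immediately followed by a test of $u$.*

Construct $K$ from $\mathcal M'$. By Lemma 17, the group $H\cap K$ is trivial if $\mathcal M$ does not stop, and is not finitely generated if $\mathcal M$ stops. Lemma 5 completes the proof. ∎

### 6.3 Proof of Theorem 9

*Part 1.* The nested case is Theorem 6(a). Suppose that $Q_1$ and $Q_2$ are not nested. Then $Q_1$ has infinite image in $Q/Q_2$, and $Q_2$ has infinite image in $Q/Q_1$. So there are homomorphisms $\alpha,\beta:Q\to\mathbb Z$ and positive integers $\mu,\nu$ with
$$\alpha(Q_1)=\mu\mathbb Z,\qquad\alpha(Q_2)=0,\qquad\beta(Q_1)=0,\qquad\beta(Q_2)=\nu\mathbb Z.$$

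Take a machine with $\sigma$ states and its subgroup $K$ from Section 6.1. Put $t=\tau^{\mu\nu}$, and let
$$\mathcal B=\Lambda[\tau^\pm]^3\oplus\mathbb ZQ\,\omega\ \supseteq\ \mathcal A_\Lambda.$$
The last summand is free of rank one. An element $q\in Q$ acts on the $c$-th coordinate of the first summand as multiplication by $\tau^{\nu\alpha(q)+30\sigma\mu c\beta(q)}$.

Each of these three coordinates is a permutation module with finitely many orbits, so a finite presentation of $\mathcal B$ is computable. The groups $Q_1$ and $Q_2$ act on $\mathcal A_\Lambda$ as $\langle X\rangle$ and $\langle Y^{30\sigma}\rangle$. In $\mathcal B\rtimes Q$, define
$$H'=\{(m,q):m\in\ker\rho,\ q\in Q_1\},\qquad K'=\{(m+(q-1)\omega,\,q):m\in M_K,\ q\in Q_2\}.$$
The group $K'$ is a conjugate of $M_K\rtimes Q_2$. Both subgroups have computable finite generating sets, and their images are $Q_1$ and $Q_2$.

If $h\in H'$ and $k\in K'$ satisfy $h=k$ or $hk\in\mathcal A_\Lambda$, then the $\omega$-coordinate forces $\pi(h)=\pi(k)=1$. Therefore
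$$H'\cap K'=H\cap K,\qquad H'K'\cap\mathcal A_\Lambda=HK\cap\mathcal A_\Lambda.$$
The reductions of Section 6.2 now apply to $H'$ and $K'$. The last assertion of part 1 follows because all pairs of subgroups of $Q$ are nested exactly when $Q$ has torsion-free rank at most one.

*Part 2.* Suppose $F$ contains an element $t$ that is transcendental over the prime field, and let $\Lambda$ be the prime ring of $F$. Then $G_\Lambda$ embeds in $\mathrm{GL}_4(F)$ as a group of affine maps of $F^3$, and Theorem 8 applies.

Otherwise, let $G\le\mathrm{GL}_n(F)$ be finitely generated and metabelian. In positive characteristic, $G$ is finite. In characteristic zero, the Lie–Kolchin–Mal'cev theorem gives a finite index subgroup that is triangular over a number field. Its diagonal image is finitely generated abelian, and its unipotent part has finite rank. Hence $G$ has finite rank, and Theorem 6(c) applies. ∎

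**Remark 19.** The three problems are decidable in $\Lambda\wr\mathbb Z$ and undecidable in $(\Lambda\wr\mathbb Z)^3$. We do not settle the case of $(\Lambda\wr\mathbb Z)^2$. Our encoding uses one factor for the unscaled positions and one more for each counter.

## A Omitted proofs

*Proof of Lemma 12.* We use induction on $d$. Let $M$ be the submodule. We may assume that $M$ spans $\mathbb Q_p^d$, so that it is open and hence closed. If $M$ is bounded, it is free of rank $d$.

Otherwise there are $m_n\in M$ and integers $k_n\to\infty$ such that the vectors $p^{k_n}m_n$ have norm one. Pass to a subsequence on which they converge to some $u\ne0$. For each $k$, the vector $p^{k_n-k}m_n$ lies in $M$ for large $n$, so $p^{-k}u\in M$. Thus $M$ contains the line $\mathbb Q_pu$, and we apply the induction hypothesis to $M/\mathbb Q_pu$. ∎

*Proof of Lemma 18.* We may assume that $s_0$ is not a stop state.

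*Step 1: adding a clock.* Build a three-counter machine $\mathcal M_3$ as follows. After each increment or test of $\mathcal M$, increment the third counter. Redirect all transitions into stop states to a new state $r_1$, and delete the stop states. For $i=1,2,3$, the state $r_i$ tests counter $i$. It stays at $r_i$ on the positive branch and passes to $r_{i+1}$ on the zero branch, where $r_4=s_0$.

If $\mathcal M$ stops from $(s_0,0,0)$, then $(s_0,0,0,0)$ is periodic for $\mathcal M_3$.

Conversely, consider a periodic orbit of $\mathcal M_3$. It cannot stay within $\{r_1,r_2,r_3\}$, since each loop there decreases a counter. It cannot avoid this set, since the third counter would then grow forever. So it enters at $r_1$, leaves in the configuration $(s_0,0,0,0)$, and later returns to $r_1$. Hence $\mathcal M$ stops from $(s_0,0,0)$.

*Step 2: returning to two counters.* We use Minsky's encoding. The counter values $(i,j,k)$ are represented by $u=2^i3^j5^k\ell$ and $v=0$, where $\ell$ is any positive integer coprime to $30$. To obtain $\mathcal M'$, replace each state of $\mathcal M_3$, acting on the counter with prime $p\in\{2,3,5\}$, by the following block.

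1. Test $u$. If it is zero, stop. Otherwise increment $u$ to restore its value.
2. Repeatedly test $u$, incrementing $v$ after each positive test, until $u$ is zero. Keep the number of rounds modulo $p$ in the state.
3. Empty $v$ into $u$. For an increment, add $p$ units to $u$ per unit of $v$. For a test with non-zero remainder in step 2, add one unit per unit. For a test with remainder zero, add one unit for every $p$ units.
4. When a test finds $v=0$ in step 3, pass to the block of the appropriate successor state. For a test, this is the positive branch exactly when the remainder was zero.

Every loop inside a block decreases the counter it tests. So a run starting from any configuration stops or reaches the entry of a block. A periodic orbit therefore passes through block entries.

At each such entry we have $v=0$, by the exit condition of the preceding block, and $u\ge1$, since the run does not stop. The configuration thus represents a configuration of $\mathcal M_3$, and the block performs one step of $\mathcal M_3$ on it. Hence a periodic orbit of $\mathcal M'$ yields one of $\mathcal M_3$, and $\mathcal M$ stops.

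Conversely, if $\mathcal M$ stops, the orbit of $(s_0,0,0,0)$ lifts with $\ell=1$ to a periodic orbit of $\mathcal M'$. Step 2 of each block on this orbit contains an increment of $v$ immediately followed by a test of $u$. ∎

## B Summary of the algorithm

**Input:** $G\le\mathcal A\rtimes Q$, generators of $H$ and $K$, and $g\in G$, satisfying (a), (b) or (c) of Theorem 6.

1. Compute $Q_H$, $Q_K$, $P$, and module generators of $M_H$ and $M_K$ (Lemma 4).
2. If $\pi(g)\notin Q_HQ_K$, record that $H\cap gK=\emptyset$ and put $a=0$. Otherwise compute $a=h_0^{-1}gk_0^{-1}\in A$.
3. Form $W$ as in Proposition 10 and compute $W\cap(M_H+M_K)$. Use Lemma 11 in cases (a) and (b), and Proposition 15 in case (c).
4. Present the module $E$ and use Noskov's lemma to compute $S=\pi(H\cap K)$. Unless step 2 has already answered Coset Intersection, answer it by testing whether $v\in Pu$.
5. Solve (M2) for $S$. The group $H\cap K$ is trivial exactly when $S$ and $M_H\cap M_K$ are trivial. It is finitely generated exactly when $M_H\cap M_K$ is finitely generated over $\mathbb ZS$.
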